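\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\la{\langle}
\def\ra{\rangle}
\def\Id{{\rm Id}}
\def\tr{{\rm tr}\,}
\def\h{\mathfrak{h}}
\def\gl{\mathfrak{gl}}
\def\sL{\mathfrak{sl}}
\def\so{\mathfrak{so}}
\def\co{\mathfrak{co}}
\def\p{\mathfrak{p}}
\def\rr{\mathfrak{r}}
\def\U{{\cal U}}
\def\J{{\cal J}}
\def\A{{\cal A}}

\begin{document}

\centerline{\bf Beltrami's theorem and the holonomy of projectively flat connections}
\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} We determine all the holonomy groups of projectively flat torsion-free connections, in every dimension. We assume neither irreducibility, nor analyticity, nor the existence of an invariant volume. The Lie algebras form seven families, one of which depends on a real parameter, and we describe the connections in each family. As a consequence, the volume hypothesis in Albouy's extension of Beltrami's theorem to degenerate scalar products is superfluous in rank at least two, while the solutions of rank one are given by an arbitrary curve of hyperplanes. The same alternative holds for forms of any degree.

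\bigskip
\centerline{\bf 1. Introduction}
\bigskip

Let $\omega$ be a 1-form on a connected open set $\U$ of an affine space $A$. A particle obeying $\ddot q=2\omega(\dot q)\dot q$ moves on a straight line, at a variable rate. Its motions are the geodesics of the connection
$$D_XY=\partial_XY-\omega(X)Y-\omega(Y)X.\eqno(1.1)$$
According to Weyl \cite{Wey}, every symmetric (i.e.\ torsion-free) connection with straight geodesics has this form. A connection on a manifold is {\it projectively flat} if it has this form in suitable local charts.

Beltrami's theorem \cite{Bel} says that if such a connection preserves a nondegenerate scalar product, the curvature is constant. Motivated by the quadratic first integrals of Newton systems, Albouy extended it as follows (\cite{Alb}, Theorems 9.2 and 9.3). Suppose that $D$ preserves a volume form and a scalar product of rank $k\geq1$. Place $A$ as an affine hyperplane in a vector space. Then $D$ comes by central projection from a hypersurface, the {\it screen}, which is a cylinder over a centered quadric, over an affine hyperplane or, if $k=1$, over a curve. A footnote to his Theorem 7.6 reports an observation by Zeghib: in rank one the conclusion is lost if the volume form is omitted.

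Both theorems describe the connections whose holonomy group lies in one particular subgroup of the linear group. We ask the general question. {\it Which groups are holonomy groups of projectively flat connections, and which connections produce them?} The answer governs the parallel objects of all kinds: tensors, densities, fields of subspaces.

We give the complete list of these groups, including the non-connected ones, in Theorem 3.1. Besides the groups attached to Albouy's cylinders, it contains a continuum of non-conjugate groups which fix a hyperplane. They come from the motion of a hyperplane along an arbitrary curve. One member of this continuum accounts for Zeghib's observation.

The irreducible holonomies of general symmetric connections are known, by work which begins with Berger \cite{Ber} and includes the classification by Merkulov and Schwachh\"ofer \cite{MeS}. Nearly all the groups of our list are reducible, and we know of no earlier classification of them. Our starting point is Berger's: the holonomy algebra is spanned by curvature operators, and the second Bianchi identity excludes some candidates. We replace the screen by a field of hyperplanes. This is Norden's method of normalization (see \cite{Nor}, \cite{Shi}), the case of a screen being centro-affine geometry (see e.g.\ \cite{DeR}). Two special cases have a history. Projectively flat connections with recurrent curvature, which are close to our Lemma 2.3, were studied by Wong and Yano \cite{WoY}. The description of Weyl connections on a surface by holomorphic curves, which reappears in Proposition 5.3, is due to Mettler \cite{Met}.

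{\bf Sections 2 to 4} state the list and prove that no other group occurs. {\bf Sections 5 and 6} describe the connections and show that every group of the list does occur. {\bf Section 7} returns to Beltrami's theorem, and proves it in any rank and any degree, first without the volume form and then without the connection.

\bigskip
\centerline{\bf 2. Normalizations and curvature}
\bigskip

All the objects are smooth, and $M$ is a connected manifold of dimension $n\geq2$. As in \cite{Alb}, a scalar product may be degenerate. We write $X\otimes\alpha$ for the endomorphism $Z\mapsto\alpha(Z)X$, and $P_X=P(X,.)$ if $P$ is a bilinear form. The annihilator of a subspace $L$ is $L^\perp$. Brackets $[\xi,\eta]$ around covectors denote their linear span.

{\bf 2.1. Definition.} Let $V$ be a real vector space of dimension $n+1$. A {\it normalization} of $M$ is a pair of maps $q:M\to V$, $\theta:M\to V^*$ such that $\la\theta,q\ra=1$ and $V=\R q\oplus dq(T_xM)$ at each point $x$.

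Set $\omega=\la\theta,dq\ra$. Projecting $dq$ along $q$ gives an isomorphism $j:T_xM\to\ker\theta$. The equations
$$\partial_Xq=jX+\omega(X)q,\qquad \partial_X(jY)=j(\nabla_XY)-P(X,Y)q\eqno(2.1)$$
define a connection $\nabla$ and a bilinear form $P(X,Y)=\la\partial_X\theta,jY\ra$. We set
$$D_XY=\nabla_XY-\omega(X)Y.$$
A {\it rescaling} $(q,\theta)\mapsto(fq,\theta/f)$ adds $df/f$ to $\omega$, and changes neither $D$ nor $P$. If $q$ is the inclusion of $\U\subset A\subset V$, then $\omega$ is the restriction of $\theta$ to the direction of $A$. It is arbitrary, $D$ is given by $(1.1)$, and $P(X,Y)=(\partial_X\omega)(Y)+\omega(X)\omega(Y)$. So a normalization defines a projectively flat connection, and locally each such connection arises in this way. The case $\omega=0$ is that of a screen: $\ker\theta$ is tangent to the hypersurface $q(M)$, and $D=\nabla$ is the central connection of \cite{Alb}.

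Writing that $\partial_X$ and $\partial_Y$ commute in $(2.1)$ when $[X,Y]=0$, we get the classical identities
$$d\omega(X,Y)=P(X,Y)-P(Y,X),\qquad (D_XP)(Y,Z)=(D_YP)(X,Z),\eqno(2.2)$$
and we find that the curvature of $\nabla$ is
$$C_P(X,Y)=X\otimes P_Y-Y\otimes P_X.\eqno(2.3)$$
As $\tr C_P=-d\omega$, the curvature of $D$ is $\tau(C_P)$, where
$$\tau(C)=C+(\tr C)\,\Id.$$
The map $\tau$ is a Lie algebra automorphism which commutes with conjugations. Since $C_P$ determines $P$, the tensor $P$ is globally defined for any projectively flat connection.

{\bf 2.2. The holonomy algebra.} We use the following facts from \cite{KoN}, Chapter II. The holonomy group is a Lie subgroup, not necessarily closed, with at most countably many components. It is connected if $M$ is simply connected. Its Lie algebra is spanned by the curvature operators, brought to the base point by parallel transport along all paths (Ambrose--Singer). For an analytic connection this algebra is unchanged by restriction to a connected open set.

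Let $E$ be the tangent space at the base point. Let $S$ be the space of bilinear forms on $E$ spanned by the parallel transports of all the values of $P$. We use the letter $P$ for the elements of $S$ as well. The holonomy algebra of $D$ is $\tau(\h)$, where
$$\h=\hbox{span}\,\{C_P(X,Y),\ P\in S,\ X\in E,\ Y\in E\}.$$
Thus $\h$ is a Lie algebra. The space $S$ is invariant by $\tau(\h)$, and so by $\h$. When a normalization is given, the transports of $D$ and $\nabla$ differ by scalar factors, and $\h$ is the holonomy algebra of $\nabla$.

{\bf 2.3. Lemma.} If $S$ is spanned by one form, of rank at least two, then the tensor $P$ is parallel.

{\sl Proof.} The tensor $P$ is a section of a parallel line bundle. Where it is nonzero, $D_XP=\beta(X)P$ for a 1-form $\beta$, and $(2.2)$ gives $\beta(X)P_Y=\beta(Y)P_X$. If $\beta\neq0$ the rank is one. So $P$ is parallel on the nonempty open set where $P\neq0$. This set is consequently closed.\qed

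\bigskip
\centerline{\bf 3. The list of the holonomy groups}
\bigskip

Let $K\subset E$ be a subspace of codimension $k$. Below, $g$ is a scalar product on $E$ with kernel $K$, of any signature, and $F$ is a hyperplane of $E$.

(1) $\gl_K$, $k\geq0$, is the algebra of the endomorphisms of $E$ which vanish on $K$.

(2) $\sL_K$, $k\geq1$, consists of the elements of $\gl_K$ with zero trace.

(3) $\so_K(g)$, $k\geq2$, consists of the $C\in\gl_K$ such that $g(CX,X)=0$ for all $X$.

(4) $\co_K(g)$, $k=2$, consists of the $C\in\gl_K$ such that the quadratic form $g(CX,X)$ is a multiple of $g(X,X)$.

(5) $\p_{K,F}$, $k\geq2$, $K\subset F$, consists of the elements of $\gl_K$ preserving $F$.

(6) $\p^\kappa_{K,F}$, $k\geq2$, $K\subset F$, $\kappa\in\R$, consists of the elements of $\p_{K,F}$ whose trace on $E/F$ is $-\kappa$ times their trace on $F$.

(7) $\rr_{K,F}$, $k\geq1$, $K\not\subset F$, consists of the elements of $\gl_K$ with image in $F$.

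{\bf 3.1. Theorem.} Let $\dim E=n\geq2$. A subgroup $H\subset GL(E)$ is the holonomy group of a projectively flat symmetric connection on some connected $n$-dimensional manifold if and only if

(i) $H$ is a Lie subgroup with at most countably many components, whose Lie algebra is $\tau(\h)$ for an $\h$ in one of the families (1) to (7), and

(ii) if $\h=\so_K(g)$, then $H$ preserves $g$.

{\bf Remarks.} In each family $K$ is the common kernel of the elements of $\h$. In family (6), $F$ is the only invariant hyperplane, since $F\otimes F^\perp\subset\h$. Distinct values of $\kappa$ thus give non-conjugate groups. The manifolds we construct are not compact, and we do not determine which of these groups occur on compact manifolds.

\bigskip
\centerline{\bf 4. No other group occurs}
\bigskip

Assume $S\neq0$, the flat case being $k=0$ in family (1). Let $W\subset E^*$ be the span of all the $P_X$, $P\in S$, and $K=W^\perp$. By $(2.3)$, $K$ is the common kernel of $\h$, and $\h\subset\gl_K=E\otimes W$. We denote by $\bar\h$ the algebra induced on $E/K$. ``Invariant'' means invariant by $\h$.

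{\bf 4.1. Lemma.} (i) An invariant subspace of codimension at least two is contained in $K$.

(ii) If $F$ is an invariant hyperplane, each $P\in S$ vanishes on $F\times F$.

(iii) Suppose that $P_X=0$ for all $X\in K$, $P\in S$. Then $S$ is a space of forms on $E/K$, and $\h$ is the inverse image of $\bar\h$ in $\gl_K$. If moreover $k=2$ and $\dim\bar\h=1$, then $\h$ is in family (3).

(iv) If $\h=\so_K(g)$, then $S=\R g$ and the tensor $P$ is parallel.

{\sl Proof.} Let $Z$ belong to an invariant subspace $F$. Then $P(Y,Z)X-P(X,Z)Y\in F$. Taking $X$ and $Y$ independent modulo $F$ gives $P(Y,Z)=0$ for all $Y\notin F$, whence (i). Taking $Y\in F$ and $X\notin F$ gives (ii).

In (iii), $C_P(X,Y)=X\otimes P_Y$ for $X\in K$. So $\h$ contains $K\otimes W$, the kernel of $\gl_K\to\gl(E/K)$. If $k=2$ then $\dim S=\dim\bar\h$. When this dimension is one, the generator $P$ is nondegenerate on $E/K$. By Lemma 2.3 it is annihilated by $\tau(C)$ for all $C\in\h$. The trace of $\tau(C)$ on $E/K$, which is $3\,\tr C$, is then zero. So $P$ is symmetric and $\bar\h=\so(P)$.

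In (iv), $g(C_P(X,Y)Z,Z)=0$ reads $P(.,Z)\wedge g(.,Z)=0$ for all $Z$. If two linear maps take collinear values at each vector, and the second has rank at least two, the first is a multiple of the second. So $S=\R g$, and Lemma 2.3 applies.\qed

Statement (iv) proves that condition (ii) of Theorem 3.1 is necessary. We turn to condition (i).

{\bf 4.2. The case of an invariant hyperplane.} Let $F=\ker\xi$ be invariant, and let $\xi(e)=1$. To $P\in S$ we attach two linear forms on $F$, namely $\alpha=P(e,.)$ and $\gamma=P(.,e)$. By Lemma 4.1 (ii), for $X$ and $Y$ in $F$,
$$C_P(X,Y)=\bigl(\gamma(Y)X-\gamma(X)Y\bigr)\otimes\xi,\qquad C_P(X,e)=X\otimes P_e-\gamma(X)\,e\otimes\xi.\eqno(4.1)$$
The second operator restricts to $X\otimes\alpha$ on $F$, and induces $-\gamma(X)$ on $E/F$. If $\Sigma\subset F^*$ is the span of the $\alpha$'s, the restriction of $\h$ to $F$ is thus $F\otimes\Sigma$.

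(a) {\it All the $\gamma$'s vanish.} Then $\h=F\otimes W$. This is family (2) if $K=F$, family (6) with $\kappa=0$ if $K$ is a proper subspace of $F$, and family (7) otherwise.

(b) {\it All the $\alpha$'s vanish.} Then $K=F$ and each $P$ has the form $\lambda\otimes\xi$. For $\lambda\neq0$ the operators $C_P(X,Y)$ span $(\ker\lambda)\otimes\xi$. If two of the $\lambda$'s are independent, $\h=\gl_K$. If not, $\h$ is in family (2) or (7).

(c) {\it Some $\alpha$ and some $\gamma$ are nonzero.} Then $K\subset F$, $K$ is the annihilator of $\Sigma$ in $F$, and $k\geq2$. Consider $I=\{X\in F,\ X\otimes\xi\in\h\}$. Taking brackets with $\h$, we see that $I$ is stable by $F\otimes\Sigma$. Hence $I=F$ or $I\subset K$.

Suppose $I=F$. The restriction map $\p_{K,F}\to F\otimes\Sigma$ has kernel $E\otimes\xi$, and is onto already on $\h$. If $\h$ contains this kernel, $\h=\p_{K,F}$. If not, $\h$ meets it along $F\otimes\xi$. The trace on $E/F$ is then a linear function of the restriction to $F$, and it vanishes on commutators. The commutators of $F\otimes\Sigma\simeq\gl(F/K)\ltimes{\rm Hom}(F/K,K)$ span the elements of zero trace. So this function is a multiple of the trace on $F$, and $\h=\p^\kappa_{K,F}$.

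Suppose $I\subset K$. By $(4.1)$, $I$ contains the kernel of each nonzero $\gamma$. So all these kernels are equal to $K$, $k=2$, and Lemma 4.1 (iii) applies. The algebra $\bar\h$ consists of triangular $2\times2$ matrices. It contains no nonzero nilpotent matrix, since $I\neq F$. So it is commutative and has dimension one or two. In dimension one we get family (3). In dimension two it contains a matrix with distinct eigenvalues, and is the algebra of the diagonal matrices in some basis. This is family (4), with $g$ indefinite.

The remaining case requires a lemma of linear algebra.

{\bf 4.3. Lemma.} Let $\h\subset\gl(E)$ be an irreducible Lie algebra. Suppose that it contains $L\otimes L^\perp$ for a subspace $L$ distinct from $0$ and $E$, or that it contains a projector of rank one and $\dim E\geq2$. Then $\h\supset\sL(E)$.

{\sl Proof.} Let $\J$ be the space of the $B$ such that $\tr BC=0$ for all $C\in\h$. We have $[\h,\J]\subset\J$. Let $\A$ be the associative algebra with unit generated by $\J$. Its radical $\cal R$ is nilpotent and is stable by the automorphisms of $\A$. So ${\cal R}E$ is a proper invariant subspace, and ${\cal R}=0$.

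Under the first hypothesis $\J$, and thus $\A$, preserves $L$. Then $\A\cap(L\otimes L^\perp)$ is an ideal of square zero, and must vanish. If $B\in\J$ and $C\in L\otimes L^\perp$, the bracket $[C,B]$ lies in this intersection. So $B$ commutes with $L\otimes L^\perp$, which means that it acts by the same scalar $\lambda$ on $L$ and on $E/L$. But then $B-\lambda\,\Id$ also lies in the intersection. Thus $\J\subset\R\,\Id$ and $\h\supset\sL(E)$.

Let now $X\otimes\alpha\in\h$, with $\alpha(X)=1$. Its adjoint action splits $\h$ into a part which preserves $\R X$ and $\ker\alpha$, a part with image in $\R X$, and a part $L\otimes\alpha$ with $L\subset\ker\alpha$. The subspace $\R X\oplus L$ is invariant by the three parts. So $L=\ker\alpha$, and the first hypothesis holds.\qed

{\bf 4.4. The case without invariant hyperplane.} Here $k\geq2$. By Lemma 4.1 (i), $E/K$ is irreducible, and so is its dual $W$. The span of the $P_X$, with $X\in K$ and $P\in S$, is an invariant subspace of $W$, because $S$ is invariant and $\h K=0$. It is either $W$ or $0$.

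Suppose it is $W$. For $X\in K$, $C_P(X,Y)$ induces $-Y\otimes P_X$ on $E/K$. So $\bar\h=\gl(E/K)$. An element of $\h$ inducing the identity is a projector on a complement $E_0$ of $K$. Its adjoint action shows that $\h$ is the sum of $\gl(E_0)$ and of a $\gl(E_0)$-submodule of ${\rm Hom}(E_0,K)$. This submodule is ${\rm Hom}(E_0,K_1)$ for some $K_1\subset K$. The subspace $E_0\oplus K_1$ is invariant and is not contained in $K$, so it is $E$. Thus $\h=\gl_K$.

Suppose it is $0$. By Lemma 4.1 (iii) it is enough to find $\bar\h$. If $k=2$, either $\bar\h$ contains $\sL(E/K)$, or it is solvable. In the second case it lies, by Lie's theorem and irreducibility, in the algebra $\co(g)\simeq\C$ of a definite $g$. It is this algebra, or it has dimension one and we are in family (3).

Let $k\geq3$. The rest of the argument is algebraic, and we write $E$ and $\h$ for $E/K$ and $\bar\h$. There are three possibilities.

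{\it Some nonzero $P\in S$ is degenerate.} Let $L=\{X,\ P_X=0\}$. Then $X\otimes P_Y\in\h$ for $X\in L$ and $Y\in E$. If $P_Y(X)\neq0$ for one such pair, $\h$ contains a projector of rank one. If not, the $P_Y$ span $L^\perp$, by counting dimensions. In both cases $\h\supset\sL(E)$ by Lemma 4.3.

{\it Some $P\in S$ is nondegenerate and symmetric, and all the elements of $S$ are symmetric.} Then $\so(P)\subset\h\subset\sL(E)$. As $k\geq3$, the $\so(P)$-module $\sL(E)/\so(P)$ is irreducible. So $\h$ is $\so(P)$ or $\sL(E)$.

{\it Some $P\in S$ is nondegenerate and not symmetric.} We show that $\h=\gl(E)$, i.e.\ that $\J=0$, where $\J$ is as in the proof of Lemma 4.3. By $(2.3)$, $B\in\J$ if and only if $P'(.,B\,.)$ is symmetric for all $P'\in S$. Let $B\in\J$, $s=P(.,B\,.)$ and $\rho(X,Y)=P(X,Y)-P(Y,X)$. We take $C=C_P(X,Y)$ and $P'=P(C\,.,.)+P(.,C\,.)$, which is in $S$. Expanding,
$$P'(Z,BT)=\rho(Y,Z)s(X,T)-\rho(X,Z)s(Y,T).$$
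The symmetry in $(Z,T)$ reads
$$\rho_Y\wedge s_X=\rho_X\wedge s_Y.$$
If $\rho_X=0$ for some $X\neq0$, then $s_X=0$, because $\rho$ has rank at least two. So $BX=0$. The common kernel of $\J$ is then nonzero and invariant, and $\J=0$. If $\rho$ is nondegenerate, write $s_X=\rho_{\Lambda X}$. We get $\Lambda X\wedge Y+X\wedge\Lambda Y=0$. Multiplying by $X$ and using $k\geq3$, we see that $\Lambda X$ is always collinear to $X$. So $\Lambda$ is a scalar, which must be zero, and $B=0$.

This ends the proof of the ``only if'' part of Theorem 3.1.\qed

\bigskip
\centerline{\bf 5. The connections with a given holonomy}
\bigskip

Each algebra of the list is defined by a kernel, a condition on traces, and an invariant scalar product, conformal structure or hyperplane. We translate each of these conditions into a formula for $\theta$. In this section $M$ is simply connected and is given with a normalization. This is no restriction in the neighborhood of a point.

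{\bf 5.1. Proposition.} Let $N\subset V$ be the intersection of all the hyperplanes $\ker\theta$.

(i) We have $jK=N$. So the values of $\theta$ span a space of dimension $k+1$. In particular $D$ is flat if and only if $\theta=\phi/\la\phi,q\ra$ for a constant $\phi\in V^*$.

(ii) The elements of $\h$ have zero trace if and only if the normalization is, after a rescaling, that of a screen.

(iii) The algebra $\h$ is in family (3) if and only if $\theta=G(q,.)/G(q,q)$ for a constant scalar product $G$ on $V$ of rank at least three. This rank is then $k+1$.

{\sl Proof.} A vector of $K$ extends to a field $Y$ with $\nabla Y=0$. By $(2.3)$, $P(.,Y)=0$, and $jY$ is constant by $(2.1)$. Conversely a vector of $N$ defines a $\nabla$-parallel field. This proves (i). The traces vanish if and only if $d\omega=0$, which gives (ii).

In family (3) we rescale so that $\omega=0$. The tensor $P$ is symmetric and parallel by Lemma 4.1 (iv). Define $G$ at each point by $G(q,q)=1$, $G(q,jY)=0$ and $G(jY,jZ)=P(Y,Z)$. Differentiating these relations by means of $(2.1)$, we see that $G$ is constant, and $\theta=G(q,.)$. Conversely, given $G$, we may change its sign and rescale so that $G(q,q)=1$. Then $\omega=0$, and $P=G(j\,.,j\,.)$ is parallel, of rank one less than $G$. So $S=\R P$ and $\h=\so_K(P)$.\qed

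{\bf 5.2. Proposition.} A field of hyperplanes $F\subset TM$ is parallel if and only if, near each point, $F=\ker dt$ for a function $t$, and there are a curve $t\mapsto\xi(t)\in V^*$ and a function $c$ on $M$ such that, after a rescaling,
$$\la\xi(t),q\ra=0,\qquad\la\xi'(t),q\ra=1,\qquad\theta=\xi'(t)+c\,\xi(t).\eqno(5.1)$$
Any local submersion $t$ with $F=\ker dt$ may be used. Set $u=\la\xi''(t),q\ra$. The relation on traces of family (6) holds on $\h$ if and only if $c+\kappa u$ is locally a function of $t$. The form $dt$ is parallel for $D$ if and only if $c=-u/2$.

{\sl Proof.} Let $\eta$ be a local field of nonzero covectors of $V$ annihilating $q$ and $jF$. If $Y$ is a section of $F$, $(2.1)$ gives $\la\partial_X\eta,jY\ra=-\la\eta,j\nabla_XY\ra$. So $F$ is parallel if and only if $\partial_X\eta\in[\eta,\theta]$ for all $X$. As $\la\partial_X\eta,q\ra=-\la\eta,jX\ra$, this condition is
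$$\partial_X\eta\equiv-\la\eta,jX\ra\,\theta\pmod\eta.\eqno(5.2)$$
It implies that the direction of $\eta$ is a map of constant rank one, whose differential has kernel $F$. So $F=\ker dt$, and $\eta$ is proportional to some $\xi(t)$ with $\xi'\in[\xi,\theta]$. Differentiating $\la\xi,q\ra=0$ shows that $\la\xi',q\ra\neq0$, and we get $(5.1)$. Conversely $(5.1)$ gives $\partial_X\xi\in[\xi,\theta]$.

Differentiating $(5.1)$, we obtain
$$\la\xi,jX\ra=-dt(X),\qquad\la\xi',jX\ra=c\,dt(X),\qquad\omega=-(u+c)\,dt.$$
Then $P(X,Y)=dt(X)\la\xi''+c\xi',jY\ra-dc(X)dt(Y)$, and $\la\xi'',jY\ra=du(Y)$ for $Y\in F$. Thus
$$P\equiv dt\otimes du-dc\otimes dt\pmod{dt\otimes dt}.\eqno(5.3)$$
In the notation of \S4.2, $\alpha$ and $\gamma$ are the restrictions to $F$ of $du$ and $-dc$. By $(4.1)$, the relation on traces holds for the curvature if and only if $\gamma=\kappa\alpha$. This relation is preserved by parallel transport, which proves the second assertion. Finally, differentiating $dt(Y)=-\la\xi,jY\ra$ gives $\nabla dt=-c\,dt\otimes dt$, whence $D\,dt=-(2c+u)\,dt\otimes dt$.\qed

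We will need one more consequence of this computation. As $jF=\ker\xi\cap\ker\xi'$,
$$P(.,F)=0\quad\Longleftrightarrow\quad du\wedge dt=0\quad\Longleftrightarrow\quad\xi''\in[\xi,\xi'].\eqno(5.4)$$

{\bf 5.3. Proposition.} Let $n=2$. The connection preserves a nondegenerate conformal structure if and only if it is locally obtained as follows. Take two curves $\xi(t)$ and $\eta(s)$ in $V^*$, or two conjugate holomorphic curves in $V^*\otimes\C$. Define $t$ and $s$ by $\la\xi(t),q\ra=\la\eta(s),q\ra=0$, on a domain where $\xi\wedge\eta$, $\la\xi',q\ra$ and $\la\eta',q\ra$ do not vanish. Then $\theta$ is the unique element of $[\xi,\xi']\cap[\eta,\eta']$ with $\la\theta,q\ra=1$. We have
$$P=p_1\,dt\otimes ds+p_2\,ds\otimes dt,$$
where $p_1$ vanishes exactly when $\xi''\in[\xi,\xi']$, and $p_2$ exactly when $\eta''\in[\eta,\eta']$. In dimension $n$, the connections of family (4) are locally the pull-backs by $V\to V/N$ of those of dimension two.

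{\sl Proof.} The conformal structure is parallel if and only if its two fields of null lines, real or complex conjugate, are parallel. We apply to each of them the proof of Proposition 5.2. In the complex case, the covector of $(5.2)$ defines a real isomorphism from $T_xM$ to $\C$. Its direction is thus an immersion in the complex projective plane, whose tangent spaces are complex lines. The image is a holomorphic curve. The converse is unchanged.

The covector $\xi'/\la\xi',q\ra-\eta'/\la\eta',q\ra$ annihilates $q$, so it is a unique combination of $\xi$ and $\eta$. This gives the existence and the uniqueness of $\theta$, which is consequently real. The expression of $P$ follows from Lemma 4.1 (ii) and $(5.4)$, whose proofs remain valid over $\C$.

In Section 4, family (4) only appeared under the hypothesis of Lemma 4.1 (iii). This hypothesis means that $\partial_X\theta$ is proportional to $\theta$ when $jX\in N$. So $\ker\theta$ contains $N$ and is locally constant in the direction $N$: it comes from $V/N$. For any such pull-back, $\nabla$ induces on $\ker\theta/N$ the pull-back of the connection of the quotient, and Lemma 4.1 (iii) gives $\h$.\qed

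\bigskip
\centerline{\bf 6. All the groups of the list occur}
\bigskip

{\bf 6.1. The connected groups.} For each $\h\neq0$ we construct a simply connected model $M_0$. Except in family (3) and in the definite case of family (4), the model will be flat on some ball $B$. This has two uses. First, $P$ is then not parallel, which excludes family (3) by Lemma 4.1 (iv). Second, a loop may be rerouted inside $B$ without changing its holonomy. So a modification of the connection on a small ball inside $B$ can only enlarge the holonomy.

{\it Families (2) and (1).} In $(1.1)$ take $\U=\R^n$ and $\omega=d\psi$, where $\psi(x_1,\dots,x_k)$ has compact support in $\R^k$ and a nondegenerate maximum. At this maximum $P$ is semi-definite of rank $k$. With Proposition 5.1, this shows that $K$ has codimension $k$ and that the traces vanish. If $k=1$, only family (2) is possible. If $k\geq2$, there is no invariant hyperplane by Lemma 4.1 (ii), and \S4.4 leaves only family (2). Now add to $\omega$ a non-closed form $f\,dx_1$ with small support in $B$. The new algebra lies in $\gl_K$ and strictly contains $\sL_K$. It is $\gl_K$.

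{\it Family (3).} Take $V=\R\oplus E$, $G=1\oplus g$, and a ball around $(1,0)$ in the quadric $G(q,q)=1$.

{\it Families (6), (5) and (7).} Let $N\subset V$ have codimension $k+1$. Choose a curve $\zeta:\R\to N^\perp$ such that $\zeta$ and $\zeta'$ are everywhere independent, and such that $\zeta'$ is constant on each of $k+1$ intervals, these $k+1$ values being a basis of $N^\perp$. A small compactly supported perturbation of a straight line avoiding the origin will do. Take $\xi=\zeta$ for family (6), and $\xi=\xi_0+\zeta$ with a constant $\xi_0\notin N^\perp$ for family (7). Let $M_0\simeq\R^n$ be the set of the $(t,q)$ satisfying the first two equations $(5.1)$. Define $\theta$ by the third one, with $c=-\kappa u$ for family (6) and $c=0$ for family (7).

Over each of the $k+1$ intervals, $\theta=\zeta'$ is constant and $D$ is flat. The values of $\theta$ span $N^\perp$, so $jK=N$. By $(5.3)$, if $c=0$ we are in case (a) of \S4.2, and we get $\p^0_{K,F}$ or $\rr_{K,F}$. If $\kappa\neq0$ we are in case (c), since $\gamma=\kappa\alpha$ and $k\geq2$. As $\h\subset\p^\kappa_{K,F}$ and family (3) is excluded, $\h=\p^\kappa_{K,F}$. Finally, take $\kappa=1$ and add to $c$ a nonzero function with small support in $B$. It is not a function of $t$, so the new algebra strictly contains $\p^1_{K,F}$. It is $\p_{K,F}$.

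{\it Family (4).} By Proposition 5.3 we may assume $n=2$. Let $(e_0,e_1,e_2)$ be a basis of $V^*$. We work near the point $q=(1,0,0)$. For the indefinite case take
$$\xi=te_0+e_1+f(t)e_2,\qquad\eta=se_0+f(s)e_1+e_2,$$
where $f(t)=0$ for $t\leq0$ and $f''(t)>0$ for $t>0$. For the definite case take
$$\xi=te_0+e_1+i(1+t^3)e_2,\qquad t\in\C,\eqno(6.1)$$
and the conjugate curve. In both cases $\h\subset\co(g)$, and $P$ has rank two at some points and vanishes at others. So $k=2$, family (3) is excluded, and $\h=\co(g)$. The first model is flat for $t<0$, $s<0$. The second is analytic.

{\bf 6.2. The other components.} Let $H$ satisfy the conditions of Theorem 3.1, and let $H_0$ be its identity component. Take the model $M_0$ of $H_0$, or the affine space if $H_0$ is trivial. We claim that there is a point $x\in M_0$ with the following property. After identifying $T_xM_0$ with $E$ in such a way that the holonomy group is $H_0$, {\it each component of $H$ contains the differential at $x$ of a local automorphism of $D$ fixing $x$.}

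If the model has a flat ball, take $x$ in it: all linear maps are such differentials. In family (3), take $x=(1,0)$. Each element of $H$ preserves $g$ and extends to a linear map preserving $G$ and $x$. In the definite case of family (4), $H$ normalizes $\h$, so it preserves $K$ and the conformal class of $g$. The group $H_0$ contains $\Id+K\otimes K^\perp$ and induces all the direct similarities of $E/K$. Modulo $H_0$, an element of $H$ is thus the direct sum of an element of $GL(K)$ and of the identity or a fixed reflection. The group $GL(N)$ acts on the pulled back model and provides the first summand. The map $e_2\mapsto-e_2$ exchanges the curve $(6.1)$ with its conjugate and provides the reflection. The claim is proved.

Let $\varphi_1,\varphi_2,\dots$ be such automorphisms, one for each component, defined on balls around $x$. Call $a_1,a_2,\dots$ their differentials at $x$. Choose pairwise disjoint small closed balls $\Delta_i$ in the domain of $\varphi_i$ and $\Delta_i'$ in its image, which avoid $x$ and accumulate only at $x$. Remove $x$ and all these balls from $M_0$. The remaining open set $M_1$ is connected. Its holonomy group is still $H_0$, by rerouting loops in the flat ball, or by analyticity.

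In the domain of $\varphi_i$, choose an immersed arc which begins by entering $\Delta_i$ and ends by leaving $\varphi_i^{-1}(\Delta_i')$, transversally in both cases. Thicken it into a thin immersed open tube, and pull back $D$ to the abstract tube. Glue to $M_1$ the part which precedes the entry, by the immersion, and the part which follows the exit, by the immersion composed with $\varphi_i$. We take these parts so small that they are embedded in $M_1$ and pairwise disjoint. Their frontiers in the tube are sent to the boundaries of the removed balls, which are not in $M_1$. So the result is a Hausdorff connected manifold $M$, with a projectively flat connection.

Let $\cal B$ be the bundle of the frames of $M_0$ obtained by parallel transport of the chosen frame at $x$. Its group is $H_0$. As $a_i$ normalizes $H_0$ and $\varphi_i$ commutes with parallel transport, $\varphi_i$ sends $\cal B$ to ${\cal B}a_i$ over its domain. Transport in $M_1$ thus preserves $\cal B$, while transport through the $i$-th tube changes $\cal B$ into ${\cal B}a_i$. The holonomy group of $M$ is generated by $H_0$ and the $a_i$. It is $H$, and Theorem 3.1 is proved.\qed

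\bigskip
\centerline{\bf 7. Extended Beltrami. Any rank and any degree.}
\bigskip

We return to a connected open set $\U$ of an affine hyperplane $A\subset V$, with $n\geq2$. A {\it form of degree} $m\geq1$ is a function $T(q,v)$ on the tangent bundle of $\U$ which is a homogeneous polynomial of degree $m$ in the velocity $v$.

{\bf 7.1. Theorem.} Suppose that a nonzero form $T$ of degree $m$ is parallel for a connection $(1.1)$ on $\U$. Then one of the following holds.

(i) There are a $\phi\in V^*$, nonzero at each point of $\U$, and a polynomial $T_0$ on $\ker\phi$, such that $\theta=\phi/\la\phi,q\ra$ and
$$T(q,v)=T_0\Bigl({\la\phi,q\ra v-\la\phi,v\ra q\over\la\phi,q\ra^2}\Bigr).$$

(ii) The degree $m$ is even, and there are a constant $\lambda$ and a scalar product $G$ on $V$ of rank at least three, with $G(q,q)>0$ on $\U$, such that $\theta=G(q,.)/G(q,q)$ and
$$T(q,v)=\lambda\Bigl({G(q,q)G(v,v)-G(q,v)^2\over G(q,q)^2}\Bigr)^{m/2}.$$

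(iii) Locally $T=\pm(dt)^m$, and $\theta$ is given by $(5.1)$ with $c=-u/2$.

\noindent Conversely, all these formulas give parallel forms.

{\sl Proof.} The polynomial $T$ on $E$ is annihilated by $\tau(\h)$. If $\h$ contains a nonzero projector $C$, the eigenvalues of $\tau(C)$ are positive, and no nonzero form is annihilated. This excludes families (4) and (7). In families (1) with $k\geq1$, (2), (5) and (6), $\h$ contains $F\otimes F^\perp$ for some hyperplane $F$, and $\tau$ fixes these operators. So $T$ is constant in the directions of $F$, and is $\pm$ the $m$-th power of a linear form. This linear form is locally parallel, and thus closed. Proposition 5.2 gives (iii).

There remain $\h=0$ and $\h=\so_K(g)$. In the second case $T$ is invariant by $K\otimes K^\perp$, so it is defined on $E/K$. Being invariant by $\so(g)$, it is a multiple of a power of $g(v,v)$, that is, of $P(v,v)$. Proposition 5.1 gives $\phi$ or $G$ locally. They are determined by $\theta$ up to a constant factor, so they may be taken constant on $\U$. Set $h=\la\phi,q\ra$ or $h=\sqrt{G(q,q)}$. On the screen $Q=q/h$ we have $j=dQ$, and computing $dQ(v)$ gives the formulas for $T$. The converse follows from Propositions 5.1 and 5.2.\qed

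{\bf 7.2. Corollary.} If a connection $(1.1)$ on $\U$ preserves a scalar product of rank at least two, it preserves a volume form. So the conclusions of Proposition 9.1 and Theorem 9.3 of \cite{Alb} hold, in rank at least two, without their hypothesis on the volume. The connections preserving a scalar product of rank one are locally given by
$$\theta=\xi'-{\textstyle{1\over2}}\la\xi'',q\ra\,\xi,\qquad\la\xi,q\ra=0,\qquad\la\xi',q\ra=1,$$
where $\xi(t)$ is an arbitrary curve with $\xi\wedge\xi'\neq0$. They locally preserve a volume form if and only if the hyperplanes $\ker\xi(t)$ belong to a pencil.

{\sl Proof.} Take $m=2$. In rank at least two we are in case (i) or (ii). Then $\omega=dh/h$, and the product of a constant volume form by $h^{-n-1}$ is parallel. In rank one, Proposition 5.2 applies and $\omega=-u\,dt/2$. By $(5.4)$ this form is closed if and only if the plane $[\xi,\xi']$ is constant.\qed

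One may finally omit the connection, and ask only that the straight lines be extremals of $|T|^{1/m}$. This is Hilbert's fourth problem for the $m$-th root metrics. For genuine Finsler metrics the answer is known to be locally Minkowskian or Riemannian: see Li and Shen \cite{LiS} for irreducible quartic forms, and Chen and Liu \cite{ChL} for a statement without irreducibility. Brinzei \cite{Bri} writes down the equations for nondegenerate metrics of any signature, and recalls the classical list of the projectively flat Berwald spaces. As in these works, we use a divisibility argument. The statement below allows any signature and any degeneracy, which may vary from point to point, and it holds on the whole of $\U$.

{\bf 7.3. Theorem.} Let $T$ be a form of degree $m$ on $\U$, not identically zero. The straight lines are extremals of $|T|^{1/m}$, wherever $T\neq0$, if and only if $T$ is given on $\U$ by one of the formulas (i), (ii) of Theorem 7.1, or $T$ is locally $\pm$ the $m$-th power of a closed 1-form on the set of the $q$ such that $T(q,.)\neq0$.

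{\sl Proof.} For $L=|T|^{1/m}$ the condition is Hamel's equation \cite{Ham}, namely $\sum_iv_i\,\partial^2L/\partial q_i\partial v_l=\partial L/\partial q_l$. Set $r=T^{-1}\sum_iv_i\,\partial T/\partial q_i$. The equation becomes an identity of rational functions of $v$:
$${\partial r\over\partial v_l}+{r\over mT}{\partial T\over\partial v_l}={2\over T}{\partial T\over\partial q_l}.\eqno(7.1)$$
When $r=-2m\,\omega(v)$ for a 1-form $\omega$, $(7.1)$ says exactly that $T$ is parallel for $(1.1)$. Conversely a parallel $T$ has $r=-2m\,\omega(v)$. When $T$ is $\pm$ the $m$-th power of a 1-form, Hamel's equation says that this 1-form is closed. The conditions are thus sufficient.

Let $d(q)$ be the degree of the square-free part of $T(q,.)$, with $d(q)=0$ if this polynomial is zero. It is the number of distinct roots on a generic complex line, and is lower semi-continuous. Let $d$ be its maximum. If $d=1$ we are in the last case of the statement. Suppose $d\geq2$, and let $\Omega$ be a component of the open set where $d(q)=d$.

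Fix $q\in\Omega$ and a generic complex line $v=a+zb$. For each point near $q$, the polynomial $T$ has exactly $d$ roots $z_i$ on this line, and their multiplicities $m_i<m$ are constant. The roots depend smoothly on the point, being simple roots of the derivative of order $m_i-1$. Consequently the functions $T^{-1}\partial T/\partial q_l$, and also $r$, have at most simple poles in $z$. Multiply $(7.1)$ by $b_l$ and sum over $l$. If $r$ has residue $r_i$ at $z_i$, the coefficient of $(z-z_i)^{-2}$ gives $r_i(m_i/m-1)=0$. So $r$ has no pole on a generic line. It is a polynomial in $v$, homogeneous of degree one, and it depends smoothly on $q$. Thus $T$ is parallel on $\Omega$ for a connection $(1.1)$. As $d\geq2$, it is given there by formula (i) or (ii).

It remains to show that $\Omega$ is closed in $\U$. With $h$ and $Q$ as in the proof of Theorem 7.1, we have $T(q,v)=T_0(dQ(v))$, where $T_0(w)=\lambda G(w,w)^{m/2}$ in case (ii). Let $q\in\Omega$ tend to $q_*\in\U$. If $h(q_*)\neq0$, the formula extends to $q_*$ by continuity and gives $d(q_*)=d$, so that $q_*\in\Omega$. Suppose $h(q_*)=0$. Along a subsequence, $\ker\theta$ tends to a hyperplane of $V$. The polynomial $T_0$ is nonzero on it, since it is $\ker\phi$ in case (i), and since $G$ has rank at least three in case (ii). Choose $w\in\ker\theta$ converging to a vector where $T_0\neq0$. Let $w_0$ be the number such that $w-w_0q$ is parallel to $A$, and let $v=h(q)(w-w_0q)$. Then $dQ(v)=w$ and $v\to0$, while $T(q,v)=T_0(w)$ has a nonzero limit. This contradicts the continuity of $T$.\qed

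\end{document}
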